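\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Marcinkiewicz multipliers via square functions]
{A square function proof of the Marcinkiewicz multiplier theorem
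on products of rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the multiplier theorem of Meda and Wr\'obel on products
of rank one noncompact symmetric spaces. It applies to any number of factors and
requires only $\lfloor n/2\rfloor+1$ derivatives on a factor of dimension $n$.
\end{abstract}

\maketitle

\section{Introduction}

By the Mihlin--H\"ormander theorem \cite{Ho}, a function $m$ on
$\R^n\setminus\{0\}$ is an $L^p$ Fourier multiplier, $1<p<\infty$, as soon as
$|\xi|^{|I|}\partial^I m(\xi)$ is bounded for $|I|\le\lfloor n/2\rfloor+1$.
This hypothesis excludes functions such as $|\xi_1|^{iu}|\xi|^{iv}$ on
$\R^{n_1}\times\R^{n_2}$, which are singular along a subspace. They are covered
by theorems of Marcinkiewicz type, whose hypotheses are invariant under separate
dilations of the factors.

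Both kinds of result have counterparts on a symmetric space $\X=\BG/\BK$ of the
noncompact type (see Section~\ref{s:back} for the notation). There a bounded
$\BG$-invariant operator $B$ on $L^2(\X)$ is determined by a Weyl-invariant
function $m_B$, its spherical multiplier. Clerc and Stein \cite{CS} showed that
$B$ can be bounded on $L^p(\X)$, $p\ne2$, only if $m_B$ is bounded and
holomorphic in a tube $T_p$. In rank one $T_p$ is the strip $|\Im\la|<\eta$,
where $\eta=|2/p-1|\rho$. Sufficient conditions were given by Stanton and Tomas
\cite{ST} and Anker \cite{A}, among others. Ionescu \cite{I} was able to allow
singularities on the boundary of the strip: his condition is
$|m_B^{(j)}(\la)|\le C\min_\pm|\la\pm i\eta|^{-j}$, with the minimum taken
before the power, for sufficiently many $j$. Wr\'obel \cite{Wr} has since
refined this rank one result in a direction that we do not pursue.

Meda and Wr\'obel \cite[Theorem~1.1]{MW} obtained the corresponding theorem of
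Marcinkiewicz type. They proved that if $\X_1$ and $\X_2$ have rank one and
dimensions $n_1$ and $n_2$, then $B$ is bounded on $L^p(\X_1\times\X_2)$ whenever
\begin{equation}\label{e:MW}
|\partial^J m_B(\la)|\le C\prod_{j=1}^2
\Big(\min_{\pm}|\la_j\pm i\eta_j|\Big)^{-J_j}
\qquad\forall\la\in T_p\quad\forall J\le N,
\end{equation}
where $N_j>(n_j+3)/2$. Our aim is to give a simple proof of their theorem.
The argument yields the following stronger statement.

\begin{theorem}\label{t:main}
Let $\X=\X_1\times\dots\times\X_d$, where $\X_j$ is a rank one symmetric space of
the noncompact type of dimension $n_j$. Let $p\in(1,\infty)\setminus\{2\}$ and
$N_j=\lfloor n_j/2\rfloor+1$. Let $B$ be a $\BG$-invariant operator whose
multiplier is holomorphic in $T_p$ and satisfies
\begin{equation}\label{e:hyp}
|\partial^J m_B(\la)|\,\prod_{j=1}^d|\Re\la_j|^{J_j}\le C
\qquad\forall\la\in T_p\quad\forall J\le N.
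\end{equation}
Then $B$ is bounded on $L^p(\X)$.
\end{theorem}

Since $|\la_j\pm i\eta_j|\ge|\Re\la_j|$, condition \eqref{e:MW} implies
\eqref{e:hyp}. Thus the case $d=2$ contains the theorem of Meda and Wr\'obel.
The case $d=1$ contains Ionescu's multiplier theorem. Neither is used below.

The proof in \cite{MW}, the only previous one we know of, cuts the kernel of $B$
into local and global parts in each variable and inserts the Stanton--Tomas and
Harish-Chandra expansions of spherical functions. This produces eleven kernels,
several of which must be split again. The cancellation in each main term has to
be carried through a transference principle.

Here all the cancellation is put into a square function that does not depend
on~$B$. On each factor it is built from the shifted Laplacian
$\cA=\cL-\rho^2+\eta^2$, which is suitable for two reasons. First, its multiplier
$\la^2+\eta^2$ vanishes exactly at $\pm i\eta$, so one dyadic decomposition
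resolves the singularities of $m_B$ both at $\pm i\eta$ and at infinity. Second,
$e^{-t\cA}$ is a positive contraction on $L^p$ and on $L^{p'}$, so the square
function estimates follow from general semigroup theory. After that, only the
absolute values of kernels matter. They are controlled by a weighted Plancherel
inequality and a maximal inequality, both of which pass to products by Fubini's
theorem. We need no expansion of spherical functions, no derivative of the
$\mathbf c$-function and no pointwise estimate for the kernel of $B$.

The scheme is that of Stein's proof of H\"ormander's theorem by means of the
function $g_\la^*$ \cite[Ch.~IV, \S3]{St}. See \cite{KW} for an abstract version
based on the $H^\infty$ calculus, and \cite{CDLWY} for Marcinkiewicz theorems on
products of doubling spaces. Estimating the tail of a kernel by a support property
and Plancherel's formula, as in Lemma~\ref{l:planch}, is a technique from
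\cite{CGT,T,A}. The operator $\cA$ is the critical $L^p$ Laplacian considered in
\cite{I}. Lemma~\ref{l:max} applies to positive kernels the idea, due to Ionescu
\cite{I} and developed in \cite{MW,Wr}, of integrating over $\Nb$ and working
along the orbits of $\mathbb A$.

Section~\ref{s:back} fixes the notation and proves the weighted Plancherel
inequality. Section~\ref{s:pos} recalls the semigroup theorem and proves the
maximal inequality. In Section~\ref{s:stat} we express $B$ through two families of
operators $Q_\tau$ and $B_\tau$, and reduce Theorem~\ref{t:main} to one estimate
for each family. These are proved in Sections~\ref{s:Q} and~\ref{s:B}.

From now on $C$ stands for a constant that depends only on $\X$ and $p$, unless
otherwise stated, and need not be the same at each occurrence.

\section{Background and preliminary estimates}\label{s:back}

\subsection{Symmetric spaces of rank one}
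Let $\X=\BG/\BK$ have rank one and dimension $n$, where $\BG$ is connected and
semisimple with finite centre. Fix an Iwasawa decomposition
$\BG=\BK\mathbb A\mathbb N$, and set $\Nb=\theta\mathbb N$, where $\theta$ is the
Cartan involution. Let $H_0\in\mathfrak a$ be the vector at which the simple root
equals $1$, scale the metric so that $|H_0|=1$, and write $a_t=\exp(tH_0)$.
Evaluation at $H_0$ identifies $\mathfrak a^*_{\mathbb C}$ with $\mathbb C$, and
the half sum of the positive roots with a number $\rho>0$.

For $x\in\BG$ let $|x|$ be the distance from $x\BK$ to the origin, so that
$|x|=|x^{-1}|=|\theta x|$. Define $H(x)\in\R$ by $x\in\BK a_{H(x)}\mathbb N$.
The spherical functions
\[
\varphi_\la(x)=\int_{\BK}e^{(i\la-\rho)H(xk)}\dd k
\]
are even in $\la$ and bounded by $1$ for real $\la$. They satisfy
$\cL\varphi_\la=(\la^2+\rho^2)\varphi_\la$, where $\cL$ is the positive Laplacian.
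We denote by $\cH$ the spherical transform and by $\widehat\gamma$ the Fourier
transform of a function $\gamma$ on $\R$. We use the following classical facts
\cite[Ch.~IV]{H}.

\begin{enumerate}
\item[(a)] (Plancherel.) There is a measure $\nu$ on $\R$, with
$\mathrm d\nu(\la)\le C(1+|\la|)^{n-1}\dd\la$, such that $\cH^{-1}$ is an isometry
from the even functions in $L^2(\nu)$ onto the radial functions in $L^2(\X)$. If
$F$ is also in $L^1(\nu)$, then $\cH^{-1}F=\int F(\la)\varphi_\la\dd\nu(\la)$.
\item[(b)] (Support.) If $\gamma\in L^2(\R)$ is even and supported in $[-R,R]$,
and $\widehat\gamma\in L^2(\nu)$, then $\cH^{-1}\widehat\gamma$ vanishes for
$|x|>R$. For smooth $\gamma$ this is part of the Paley--Wiener theorem; the
general case follows by mollification and (a).
\item[(c)] $|H(x)|\le|x|$ for all $x\in\BG$.
\item[(d)] For each $\eta>0$ the integral $\int_{\Nb}e^{-(\rho+\eta)H(v)}\dd v$
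converges, and $\varphi_{i\eta}(x)\le C_\eta\, e^{(\eta-\rho)|x|}$.
\end{enumerate}

Let $v\in\Nb$. Since $H(\theta(a_tv))=-t$ and $H((a_tv)^{-1})=H(v^{-1})-t$,
fact (c) gives
\begin{equation}\label{e:dist}
|a_tv|\ge|t|\qquad\text{and}\qquad|a_tv|\ge H(v^{-1})-t.
\end{equation}

We identify $\X$ with the group $\Nb\mathbb A$. The Riemannian measure is then a
left Haar measure. It equals $e^{2\rho t}\dd v\dd t$ in the coordinates $va_t$,
and $\mathrm dv\dd t$ in the coordinates $a_tv$. The character
$h(va_t)=e^{-2\rho t}$ describes the effect of right translations:
\begin{equation}\label{e:transl}
\|f(\cdot\,y)\|_u=h(y)^{1/u}\|f\|_u,\qquad 1\le u<\infty.
\end{equation}
Convolution with a radial kernel $k$ is given by
$f*k(x)=\int_\X f(xy)\,k(y)\dd y$.

Theorem~\ref{t:main} will be reduced by duality to the case $p>2$. Accordingly,
except at the beginning of Section~\ref{s:stat}, we assume that
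\[
p>2,\qquad \eta=(1-2/p)\rho,\qquad q=(p/2)'=\rho/\eta.
\]
Then $h^{1/p}(va_t)=e^{(\eta-\rho)t}$. By the integral formula for $\varphi_\la$,
the average of $h^{1/p}$ over the spheres centred at the origin is
$\varphi_{i\eta}$. Hence
\begin{equation}\label{e:mean}
\int_\X k\,h^{1/p}\dd x=\int_\X k\,\varphi_{i\eta}\dd x
\qquad\text{for every radial }k\ge0.
\end{equation}

\subsection{Weighted estimates for kernels}

\begin{lemma}\label{l:planch}
Let $0<\sigma\le1$, and let $W$ be a positive increasing $C^1$ function on
$[0,\infty)$. Let $\gamma$ be an even function which belongs to $L^2(\R)$ together
with its first $n$ derivatives, and set
$\Gamma=\sum_{j=0}^n|\sigma^j\gamma^{(j)}|^2$. Then
\[
\int_\X|\cH^{-1}\widehat\gamma(x)|^2\,W(|x|)\dd x
\le C\sigma^{1-n}\int_\R\Gamma(t)\,W(|t|+\sigma)\dd t.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{e:tail}
\int_{|x|\ge R}|\cH^{-1}\widehat\gamma|^2\dd x
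\le C\sigma^{1-n}\int_{|t|+\sigma\ge R}\Gamma\dd t\qquad\forall R\ge0.
\end{equation}
For $R\le\sigma$ this follows from (a), the bound
$(1+|\la|)^{n-1}\le\sigma^{1-n}(1+\sigma|\la|)^{2n}$, and Plancherel's formula on
$\R$. For $R>\sigma$ set $\chi(t)=\chi_0((|t|-R)/\sigma)$, where $\chi_0$ is a
fixed smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$.
Since $(1-\chi)\gamma$ is supported in $[-R,R]$, fact (b) allows us to replace
$\gamma$ by $\chi\gamma$ on the left of \eqref{e:tail}. Now apply the case $R=0$
to $\chi\gamma$. As $|\sigma^j\chi^{(j)}|\le C$ and $\chi$ vanishes for
$|t|\le R-\sigma$, we obtain \eqref{e:tail}.

The lemma follows by integrating \eqref{e:tail} in $R$ against the positive
measure $W(0)\delta_0+W'(R)\dd R$.
\end{proof}

Fix an integer $M>n$. For $\tau>0$ define
\[
\psi(z)=\frac{z}{(1+z)^2},\qquad
\psi_\tau(\la)=\psi\big(\tau(\la^2+\eta^2)\big),\qquad
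\cK_\tau m=\cH^{-1}\big(m\,\psi_\tau^M\big).
\]
The kernel $\cK_\tau m$ lives at the scale $\sqrt\tau$ for small $\tau$, and at
the scale $\tau$ for large $\tau$. We therefore always write
\[
s=\max(\tau,\sqrt\tau),\qquad\sigma=\min(s,1),\qquad\text{so that}\quad\tau=s\sigma,
\]
and we introduce a weight on $\X$ and a measure of total mass $2$ on $\R$:
\[
w_\tau(x)=\frac{e^{-(\rho+\eta)|x|}}{s\,\sigma^{n-1}\,(1+|x|/s)^{n+1}},
\qquad
\mathrm d\mu_\tau(\xi)=\frac{s\dd\xi}{(1+s|\xi|)^2}.
\]

\begin{lemma}\label{l:kernel}
Let $N=\lfloor n/2\rfloor+1$. If $m$ is even, bounded and holomorphic in a strip
$|\Im\la|<\eta'$ with $\eta'>\eta$, then for all $\tau>0$
\[
\int_\X|\cK_\tau m|^2\,\frac{h^{1/p}}{w_\tau}\dd x
\le C\sum_{l=0}^N\int_\R\big|\xi^l\,m^{(l)}(\xi+i\eta)\big|^2\dd\mu_\tau(\xi).
\]
\end{lemma}

\begin{proof}
Call the left hand side $I$. For $|\Im\la|\le\eta$ we have
$\Re(\la^2+\eta^2)\ge0$, so $F=m\psi_\tau^M$ is holomorphic near this strip and is
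$O(|\la|^{-2M})$ in it. Thus $F=\widehat\gamma$, with $\gamma$ as in
Lemma~\ref{l:planch}. Take $W(r)=(1+r/s)^{2N}e^{2\eta r}$. Then
$W(r+\sigma)\le CW(r)$. Moreover
$\varphi_{i\eta}(x)/w_\tau(x)\le Cs\sigma^{n-1}W(|x|)$, by (d) and because
$2N\ge n+1$. Since $\Gamma$ is even, \eqref{e:mean} and Lemma~\ref{l:planch} give
\[
I\le Cs\sum_{j=0}^n\int_0^\infty\big(1+(t/s)^{2N}\big)\,
\big|e^{\eta t}\sigma^j\gamma^{(j)}(t)\big|^2\dd t.
\]
Moving the contour from $\R$ to $\R+i\eta$ in the Fourier inversion formula, we
see that $e^{\eta t}\sigma^j\gamma^{(j)}(t)$ is the inverse Fourier transform of
\[
F_j(\xi)=\big(i\sigma(\xi+i\eta)\big)^j\,\psi(z)^M\,m(\xi+i\eta),
\qquad\text{where}\quad z=s\xi\cdot\sigma(\xi+2i\eta).
\]
Therefore, by Plancherel's formula on $\R$,
\begin{equation}\label{e:I}
I\le Cs\sum_{j=0}^n\int_\R\Big(|F_j|^2+\big|s^{-N}F_j^{(N)}\big|^2\Big)\dd\xi.
\end{equation}

Let $0\le l\le N$. The operator $\xi^l\partial_\xi^l$ applied to the first factor
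of $F_j$ gives a function bounded by $C(\sigma|\xi+i\eta|)^j\le C(1+s|\xi|)^n$.
For the second factor set $\beta(r)=\min(r,1/r)$. Since $\psi^M$ is a rational
function with zeros of order $M$ at $0$ and $\infty$ and its only pole at $-1$, we
have $|z^l(\psi^M)^{(l)}(z)|\le C\beta(|z|)^M$ for $\Re z\ge0$. Also
$|\xi^l\partial_\xi^lz|\le2|z|$. The chain rule then yields
\[
\big|\xi^l\partial_\xi^l[\psi(z)^M]\big|\le C\beta(|z|)^M\le C\beta(s|\xi|)^M.
\]
The last inequality holds because $\sigma|\xi+2i\eta|\le1+2\eta$ when
$s|\xi|\le1$, and $\sigma|\xi+2i\eta|\ge\min(1,2\eta)$ when $s|\xi|\ge1$.
By Leibniz's rule,
\[
\big|s^{-l}F_j^{(l)}(\xi)\big|
\le C\,\frac{(1+s|\xi|)^n\,\beta(s|\xi|)^M}{(s|\xi|)^l}
\sum_{r=0}^N\big|\xi^r m^{(r)}(\xi+i\eta)\big|.
\]
As $M\ge n+1\ge N$, the fraction is at most $C(1+s|\xi|)^{-1}$. It remains to
insert the cases $l=0$ and $l=N$ in \eqref{e:I}.
\end{proof}

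\subsection{Products}\label{s:prod}
Let $\X=\X_1\times\dots\times\X_d$, and mark the objects attached to $\X_j$ with
the index $j$. Spherical functions and the Plancherel measure on $\X$ are tensor
products of those on the factors. Weyl invariance means evenness in each variable,
and
\[
T_p=\{\la\in\mathbb C^d:\ |\Im\la_j|<\eta_j,\ j=1,\dots,d\},
\qquad\eta_j=|2/p-1|\rho_j.
\]
We identify $\X$ with the product of the groups $\Nb_j\mathbb A_j$, and take
$M=1+\max_jn_j$ on every factor. For $\tau\in(0,\infty)^d$ we set
\[
h(x)=\prod_j h_j(x_j),\qquad
w_\tau(x)=\prod_j w_{j,\tau_j}(x_j),\qquad
\psi_\tau(\la)=\prod_j\psi\big(\tau_j(\la_j^2+\eta_j^2)\big).
\]
Thus $h$ is a character and $w_\tau(x^{-1})=w_\tau(x)$.

\section{Boundedness results for positive operators}\label{s:pos}

We first recall a standard consequence of the Coifman--Weiss transference method
\cite{CW}; see \cite{D,HP} or \cite[Section~10.7]{HNVW}.

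\begin{theorem}\label{t:sg}
Let $1<u<\infty$, and let $-A$ generate a strongly continuous semigroup of positive
contractions on the $L^u$ space of a $\sigma$-finite measure. Then $A$ has a bounded
$H^\infty$ calculus on each sector $|\arg z|<\omega$ with $\pi/2<\omega<\pi$. In
particular, there is a constant $C$ such that
\[
\|\Phi(A)\|_{L^u\to L^u}\le C\sup_{|\arg z|<3\pi/4}|\Phi(z)|
\]
for all rational functions $\Phi$ that vanish at $0$ and $\infty$ and have their
poles in $(-\infty,0)$.
\end{theorem}

This theorem involves no geometry, and we shall apply it only to sums of dilates
of $\psi$.

Next, with the notation of Subsection~\ref{s:prod}, define for $g\ge0$
\[
E_\tau g(x)=\int_\X g(xy)\,w_\tau(y)\,h(y)^{1/p}\dd y,
\qquad E^*g=\sup_{\tau}E_\tau g.
\]

\begin{lemma}\label{l:max}
For every $g\ge0$ we have $\|E^*g\|_q\le C\|g\|_q$.
\end{lemma}

\begin{proof}
Since $E^*g\le E_1^*\cdots E_d^*g$, where $E_j^*$ acts in the variable $x_j$, we
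may assume that $d=1$.

If $s<1$, then $w_\tau(y)h(y)^{1/p}\le Cs^{-n}(1+|y|/s)^{-n-1}$ for $|y|<1$.
Summing over dyadic annuli, we find that the part of $E_\tau g(x)$ where $|y|<1$
is at most $C$ times the supremum of the averages of $g$ over the balls with centre
$x$ and radius at most $1$. Balls of radius $r\le5$ have volume comparable to
$r^n$, so this local maximal operator is bounded on $L^q$ by the usual covering
argument.

In all other cases, that is, if $s\ge1$ or $|y|\ge1$, we have
$\sigma(1+|y|/s)\ge1$. Write $y=a_tv$ and set $P(v)=e^{-(\rho+\eta)H(v^{-1})}$.
By \eqref{e:dist},
\[
w_\tau(y)\,h(y)^{1/p}
\le\frac{e^{-(\rho+\eta)|y|}\,e^{(\eta-\rho)t}}{s\,(1+|y|/s)^2}
\le\frac{P(v)\,e^{2\eta t}}{s\,(1+|t|/s)^2}.
\]
By (d) and \eqref{e:transl}, the operator $Ug(x)=\int_{\Nb}g(xv)P(v)\dd v$ is
bounded on $L^q$. Set $G_v(r)=e^{2\eta r}Ug(va_r)$. At the point $x=va_r$ the
remaining part of $E_\tau g$ is then at most
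\[
e^{-2\eta r}\int_\R\frac{G_v(r+t)}{s\,(1+|t|/s)^2}\dd t
\le Ce^{-2\eta r}\,\cM G_v(r),
\]
where $\cM$ is the Hardy--Littlewood maximal operator on $\R$. The right hand side
does not depend on~$\tau$. Since $2\eta q=2\rho$ and
$\mathrm dx=e^{2\rho r}\dd v\dd r$, the $q$th power of its $L^q(\X)$ norm is
\[
C\int_{\Nb}\int_\R(\cM G_v)^q\dd r\dd v
\le C\int_{\Nb}\int_\R G_v^q\dd r\dd v
=C\|Ug\|_q^q\le C\|g\|_q^q.\qedhere
\]
\end{proof}

\section{Statement of the main result}\label{s:stat}

In the rest of the paper $\X$ is a product as in Subsection~\ref{s:prod}, and
$N_j=\lfloor n_j/2\rfloor+1$.

\begin{definition}
For a Weyl-invariant holomorphic function $m$ on a tube $T\subset\mathbb C^d$, set
\[
\|m\|_{T}=\max_{J\le N}\ \sup_{\la\in T}\ |\partial^Jm(\la)|\,
\prod_{j=1}^d|\Re\la_j|^{J_j}.
\]
\end{definition}

We prove Theorem~\ref{t:main} in the following quantitative form.

\begin{theorem*}
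Let $p\in(1,\infty)\setminus\{2\}$. Then $\|Bf\|_p\le C\|m_B\|_{T_p}\|f\|_p$ for
all $f\in L^2(\X)\cap L^p(\X)$.
\end{theorem*}

\begin{proof}
The adjoint of $B$ has multiplier $\overline{m_B(\bar\la)}$, and $T_p=T_{p'}$, so
we may assume that $p>2$. For $b>1$ the function $m_B(\cdot/b)$ is holomorphic in
$bT_p$, and $\|m_B(\cdot/b)\|_{bT_p}=\|m_B\|_{T_p}$. The corresponding operators
converge to $B$ strongly on $L^2$ as $b\downarrow1$. It therefore suffices to prove
that
\[
|\langle Bf,g\rangle|\le C\|f\|_p\|g\|_{p'}
\qquad\forall f\in L^2\cap L^p\quad\forall g\in L^2\cap L^{p'},
\]
with $C$ independent of $b$, under the assumption
\begin{equation}\label{e:norm}
\|m_B\|_{bT_p}\le1\qquad\text{for some }b>1.
\end{equation}

Let $Q_\tau$ and $B_\tau$ be the operators with multipliers $\psi_\tau$ and
$m_B\psi_\tau^M$, respectively. For $\vartheta\in[1,2]^d$ consider the dyadic grid
\[
\Lambda_\vartheta=\{(2^{k_1}\vartheta_1,\dots,2^{k_d}\vartheta_d):k\in\mathbb Z^d\}.
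\]
The positive number $c=\int_0^\infty\psi(rz)^{M+2}\dd r/r$ does not depend on $z>0$.
Hence, by the spectral theorem and Fubini's theorem,
\begin{equation}\label{e:repr}
c^d\langle Bf,g\rangle
=\int_{[1,2]^d}\ \sum_{\tau\in\Lambda_\vartheta}
\langle B_\tau Q_\tau f,Q_\tau g\rangle\,
\frac{\mathrm d\vartheta}{\vartheta_1\cdots\vartheta_d}.
\end{equation}
By the inequalities of Cauchy--Schwarz and H\"older, the modulus of the sum is at
most
\[
\Big\|\Big(\sum_{\tau\in\Lambda_\vartheta}|B_\tau Q_\tau f|^2\Big)^{1/2}\Big\|_p\,
\Big\|\Big(\sum_{\tau\in\Lambda_\vartheta}|Q_\tau g|^2\Big)^{1/2}\Big\|_{p'}.
\]
Proposition~\ref{p:B} below removes $B_\tau$ from the first factor at the cost of a
constant. Proposition~\ref{p:Q} then bounds the product by $C\|f\|_p\|g\|_{p'}$,
uniformly in $\vartheta$. The theorem follows from \eqref{e:repr}.
\end{proof}

\section{Analysis of the operators $Q_\tau$}\label{s:Q}

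\begin{proposition}\label{p:Q}
For $u\in\{p,p'\}$, $\vartheta\in[1,2]^d$ and $f\in L^2(\X)\cap L^u(\X)$,
\[
\Big\|\Big(\sum_{\tau\in\Lambda_\vartheta}|Q_\tau f|^2\Big)^{1/2}\Big\|_u
\le C\|f\|_u.
\]
\end{proposition}

\begin{proof}
Consider first a single factor, and set $\cA=\cL-\rho^2+\eta^2$. The heat kernel
$\kappa_t$ is positive and radial, and
$\int\kappa_t\varphi_\la\dd x=e^{-t(\la^2+\rho^2)}$ for $|\Im\la|\le\rho$. By
\eqref{e:transl} and \eqref{e:mean},
\[
\|e^{-t\cL}\|_{L^p\to L^p}\le\int\kappa_t\,h^{1/p}\dd x
=\int\kappa_t\,\varphi_{i\eta}\dd x=e^{-t(\rho^2-\eta^2)};
\]
this is an instance of Herz's principle \cite{He}. So the strongly continuous
semigroup $e^{-t\cA}$ consists of positive contractions on $L^p$ and, by symmetry,
on $L^{p'}$. For $|\arg z|<3\pi/4$ we have $|\psi(z)|\le C\min(|z|,1/|z|)$, whence
$\sum_{k\in\mathbb Z}|\psi(2^kz)|\le C$.

Theorem~\ref{t:sg} now shows that the operators
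\[
S_j=\sum_{|k|\le R}\varepsilon_{j,k}\,\psi(2^k\vartheta_j\cA_j)
\]
are bounded on $L^u(\X_j)$, hence on $L^u(\X)$, uniformly in $R$, $\vartheta_j$ and
the signs $\varepsilon_{j,k}=\pm1$. (Their definitions on $L^u$ and on $L^2$ agree,
because resolvents are Laplace transforms of the semigroup.) Since
$Q_\tau=\prod_j\psi(\tau_j\cA_j)$, we obtain
\[
\Big\|\sum_{|k_1|,\dots,|k_d|\le R}\varepsilon_{1,k_1}\cdots\varepsilon_{d,k_d}\,
Q_{(2^{k_1}\vartheta_1,\dots,2^{k_d}\vartheta_d)}f\Big\|_u^u
=\|S_1\cdots S_df\|_u^u\le C\|f\|_u^u.
\]
Average over all choices of signs, apply Khintchine's inequality in $d$ parameters
\cite[Appendix~D]{St}, and let $R\to\infty$.
\end{proof}

\section{Analysis of the operators $B_\tau$}\label{s:B}

\begin{proposition}\label{p:B}
Assume \eqref{e:norm}. For every $\vartheta\in[1,2]^d$ and every family
$(f_\tau)_{\tau\in\Lambda_\vartheta}$ in $L^2(\X)$,
\[
\Big\|\Big(\sum_\tau|B_\tau f_\tau|^2\Big)^{1/2}\Big\|_p
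\le C\Big\|\Big(\sum_\tau|f_\tau|^2\Big)^{1/2}\Big\|_p.
\]
\end{proposition}

\begin{proof}
The kernel of $B_\tau$ is $k_\tau=\cK_1\cdots\cK_d\,m_B\in L^2(\X)$, where $\cK_j$
denotes the operator $\cK_{\tau_j}$ of $\X_j$ acting in the $j$th variable. For
fixed $x_j$, the operator $\cK_j$ is integration against a finite measure on $\R$.
So it preserves evenness, boundedness and holomorphy in the other variables, and
commutes with differentiation in them. For fixed $x_2,\dots,x_d$,
Lemma~\ref{l:kernel} thus gives
\[
\int_{\X_1}|k_\tau|^2\,\frac{h_1^{1/p}}{w_{1,\tau_1}}\dd x_1
\le C\sum_{J_1\le N_1}\int_\R\Big|\cK_2\cdots\cK_d
\big[\xi_1^{J_1}\partial_1^{J_1}m_B(\xi_1+i\eta_1,\cdot)\big]\Big|^2
\dd\mu_{\tau_1}(\xi_1).
\]
For fixed $\xi_1$, the function in brackets is even, bounded and holomorphic in
the remaining variables for $|\Im\la_j|<b\eta_j$. We may therefore integrate in
$x_2$ against $h_2^{1/p}/w_{2,\tau_2}$, use Tonelli's theorem and apply the lemma
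again. After $d$ steps we arrive, by \eqref{e:norm}, at
\begin{equation}\label{e:key}
\int_\X|k_\tau|^2\,\frac{h^{1/p}}{w_\tau}\dd x
\le C\sum_{J\le N}\int_{\R^d}\big|\xi^J\partial^Jm_B(\xi+i\eta)\big|^2
\prod_j\mathrm d\mu_{\tau_j}(\xi_j)\le C,
\end{equation}
where $\eta=(\eta_1,\dots,\eta_d)$.

Since $B_\tau f(x)=\int f(xy)k_\tau(y)\dd y$, the Cauchy--Schwarz inequality and
\eqref{e:key} yield
\[
|B_\tau f(x)|^2\le C\int_\X|f(xy)|^2\,w_\tau(y)\,h(y)^{-1/p}\dd y
=C\int_\X|f(z)|^2\,w_\tau(z^{-1}x)\,h(z^{-1}x)^{1/p}\dd z.
\]
In the last step we put $z=xy$, and used that $w_\tau$ is symmetric and $h$ is a
character. Let $g\ge0$ with $\|g\|_q=1$. We take $f=f_\tau$, multiply by $g(x)$,
integrate in $x$ and sum over $\tau$. This gives
\[
\int_\X\sum_\tau|B_\tau f_\tau|^2\,g\dd x
\le C\int_\X\sum_\tau|f_\tau|^2\,E_\tau g\dd z
\le C\Big\|\sum_\tau|f_\tau|^2\Big\|_{p/2}\,\|E^*g\|_q.
\]
By Lemma~\ref{l:max}, $\|E^*g\|_q\le C$. As $q=(p/2)'$, taking the supremum over
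$g$ proves the proposition, and with it Theorem~\ref{t:main}.
\end{proof}

\begin{thebibliography}{CDLWY}

\bibitem[A]{A} J.-Ph. Anker, \textit{$L_p$ Fourier multipliers on Riemannian
symmetric spaces of the noncompact type}, Ann. of Math. \textbf{132} (1990),
597--628.

\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, \textit{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the geometry of
complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem[CDLWY]{CDLWY} P. Chen, X.T. Duong, J. Li, L.A. Ward and L. Yan,
\textit{Marcinkiewicz-type spectral multipliers on Hardy and Lebesgue spaces on
product spaces of homogeneous type}, arXiv:1512.01607.

\bibitem[CS]{CS} J.-L. Clerc and E.M. Stein, \textit{$L^p$ multipliers for
noncompact symmetric spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974),
3911--3912.

\bibitem[CW]{CW} R.R. Coifman and G. Weiss, Transference Methods in Analysis, CBMS
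Regional Conf. Ser. in Math. \textbf{31}, Amer. Math. Soc., 1976.

\bibitem[D]{D} X.T. Duong, \textit{$H_\infty$ functional calculus of second order
elliptic partial differential operators on $L^p$ spaces}, Proc. Centre Math. Anal.
Austral. Nat. Univ. \textbf{24} (1990), 91--102.

\bibitem[H]{H} S. Helgason, Groups and Geometric Analysis, Academic Press, 1984.

\bibitem[He]{He} C. Herz, \textit{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad.
Sci. Paris S\'er. A \textbf{271} (1970), 491--493.

\bibitem[HP]{HP} M. Hieber and J. Pr\"uss, \textit{Functional calculi for linear
operators in vector-valued $L^p$-spaces via the transference principle}, Adv.
Differential Equations \textbf{3} (1998), 847--872.

\bibitem[Ho]{Ho} L. H\"ormander, \textit{Estimates for translation invariant
operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem[HNVW]{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, Analysis
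in Banach Spaces, Vol.~II, Springer, 2017.

\bibitem[I]{I} A.D. Ionescu, \textit{Singular integrals on symmetric spaces of real
rank one}, Duke Math. J. \textbf{114} (2002), 101--122.

\bibitem[KW]{KW} C. Kriegler and L. Weis, \textit{Spectral multiplier theorems via
$H^\infty$ calculus and $R$-bounds}, arXiv:1612.04142.

\bibitem[MW]{MW} S. Meda and B. Wr\'obel, \textit{Marcinkiewicz-type multipliers on
products of noncompact symmetric spaces}, arXiv:1908.08831.

\bibitem[ST]{ST} R.J. Stanton and P.A. Tomas, \textit{Expansions for spherical
functions on noncompact symmetric spaces}, Acta Math. \textbf{140} (1978), 251--276.

\bibitem[St]{St} E.M. Stein, Singular Integrals and Differentiability Properties of
Functions, Princeton Univ. Press, 1970.

\bibitem[T]{T} M.E. Taylor, \textit{$L^p$-estimates on functions of the Laplace
operator}, Duke Math. J. \textbf{58} (1989), 773--793.

\bibitem[Wr]{Wr} B. Wr\'obel, \textit{Improved multiplier theorems on rank one
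noncompact symmetric spaces}, arXiv:2305.06039.

\end{thebibliography}
\end{document}
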